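\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,times}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\bar{\mathbb{E}}}
\newcommand{\Pbar}{\bar{\mathbb{P}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\En}{\mathscr{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Exp}{\operatorname{Exp}}
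\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}

\title{Asymptotic uniqueness in total variation of closed-loop Nash equilibria in monotone mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$-player stochastic differential games with common noise and Lasry--Lions monotone costs, in which each player may react to the entire history of all the others. The costs may be path-dependent and merely measurable in the state, which covers absorption at the boundary of an arbitrary open set. We prove that any two sequences of closed-loop $o(1/N)$-Nash equilibria induce laws for the whole system of $N$ trajectories whose total variation distance tends to zero. The likelihood ratio with respect to the mean field strategy is asymptotically the exponential of a degenerate $U$-statistic, whose kernel is determined by a linear equation in a Hilbert space. We also obtain a central limit theorem for all bounded measurable functionals of the paths. Finally, we show that $o(1/N)$-Nash equilibria exist, and that this accuracy cannot be relaxed to $\kappa/N$ for any $\kappa>0$. The proofs use neither the master equation nor the Nash system.
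\end{abstract}

\section{Introduction}

Mean field games \cite{HMC,LL} replace a game between many weakly interacting players by a control problem for one representative player, together with a consistency condition on her law. To justify this, one must understand the Nash equilibria of the $N$-player game for large $N$. A typical model has the states
\begin{equation}\label{eq:intro}
\mathrm{d}X^i_t=\alpha^i_t\dd t+\mathrm{d}\tilde B^i_t+\sigma_0\dd W_t,\qquad i=1,\dots,N,
\end{equation}
where the $\tilde B^i$ are independent Brownian motions and $W$ is a common noise. Player $i$ pays for her control $\alpha^i$ and for her position relative to the empirical measure, possibly only until she leaves a given domain.

The difficult case is that of \emph{closed-loop} strategies, where $\alpha^i$ is a function of the observed paths of all the players. A deviation by one player is then seen by the other $N-1$, who may react to it. Such reactions matter: for ergodic costs they sustain equilibria whose limits are not mean field equilibria \cite{CR}. On a finite horizon and under the Lasry--Lions monotonicity condition, the mean field equilibrium is unique. It is natural to ask how much of this uniqueness the $N$-player game inherits. Do all its equilibria agree only at the level of the law of large numbers, or also in their fluctuations, or even in every observable respect? We show that the last of these holds, and we find the exact accuracy to which the Nash property must be satisfied.

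\subsection{The convergence problem and existing literature}

There are two main approaches to closed-loop convergence. The first, due to \cite{CDLL}, uses a classical solution of the master equation to approximate the solution of the Nash system. On this basis, \cite{DLR} proves a central limit theorem for the empirical measure, and \cite{BC,CP} do so for finite state spaces. These results concern the Markovian equilibrium given by the Nash system, and they need a master field with bounded derivatives of high order. The method has since been extended, for instance to interactions through the controls \cite{JM}. Rates of convergence have also been obtained without the master equation, under dissipativity \cite{PT} or semi-monotonicity \cite{CJR}.

The second approach, due to \cite{Lacker} and extended to common noise in \cite{LLF}, is based on compactness. It applies to all path-dependent approximate equilibria and needs little regularity, but it only identifies the limit points of the empirical measure.

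The gap between the two is especially visible for games with absorption. Mean field equilibria, and approximate Nash equilibria built from them, are studied in \cite{CF,BuC}. The master equation with Dirichlet conditions is solved in \cite{DGR} for smooth domains and compatible data, without common noise. We are not aware of a description of closed-loop equilibria beyond the law of large numbers for such games, for general path-dependent games, or for arbitrary approximate equilibria even with smooth Markovian data.

\subsection{The law of the whole system}

Let $\Pbar^N$ be the law of the game when everyone uses the mean field strategy, so that the individual paths $e^1,\dots,e^N$ are i.i.d.\ given $W$. Let $\Pb^{\alpha^N}$ be the law under an $\varepsilon_N$-Nash equilibrium $\alpha^N$. These two laws do not merge in general, because the players respond collectively to the random fluctuations of the population. Our main result is that, whenever $N\varepsilon_N\to0$,
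\begin{equation}\label{eq:introexp}
\log\frac{\mathrm{d}\Pb^{\alpha^N}}{\mathrm{d}\Pbar^N}
=-\frac1{2N}\sum_{i\ne j}\Lambda(W,e^i,e^j)-\frac12\|\Gamma(W)\|_{\HS}^2+o(1)
\end{equation}
in probability, where $\Lambda$ and $\Gamma$ do not depend on the equilibrium. Moreover, any two such equilibria merge in total variation. Thus no statistic of the $N$ trajectories can asymptotically distinguish between them.

For uncontrolled McKean--Vlasov particle systems, expansions of the form \eqref{eq:introexp} go back to Sznitman \cite{Sznitman} and Shiga and Tanaka \cite{ST}. There the drifts are given and the likelihood can be computed. In a game, the drifts are known only through the Nash inequalities.

\subsection{Key contributions and overview of our approach}

We work in the weak formulation of \cite{CL}. As in \cite{Lacker}, we represent a unilateral deviation by a stochastic exponential and sum the Nash inequalities over the deviating player. The densities belonging to different players are driven by different Brownian motions. Reweighting each player by her own density therefore decorrelates the players exactly, however they react to one another. Together with the monotonicity argument of \cite{LL}, this bounds the relative entropy of the equilibrium uniformly in $N$.

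The main step is to carry this energy estimate one order further. We let each player deviate to the mean field strategy corrected by a term of size $N^{-1/2}$, which is built from the reweighted empirical measure. We show that this deviation is almost optimal for a linearized cost. Monotonicity then forces the equilibrium to be close to it. This gives both the Gaussian fluctuations and the limit of the relative entropy. The two turn out to match, in the sense that the fluctuation field carries all of the entropy, and this yields the total variation statement.

We assume bounded controls and an interaction through the costs only, and we obtain no rate of convergence. In particular, our results do not contain those of \cite{DLR}, where monotonicity is replaced by a smooth solution of the master equation.

\section{Main results}

Fix $T>0$, a Polish space $\Xi$ with a probability measure $\lambda_0$, and a compact convex set $A\subset\R^d$. Put $\Omega^0=C([0,T];\R^{d_0})$ and $E=\Xi\times C([0,T];\R^d)$. On $\Omega^N=\Omega^0\times E^N$ we write $(W,e^1,\dots,e^N)$ for the coordinates, with $e^i=(\xi^i,B^i)$. Under the reference measure $\Pb_0$, the $\xi^i$ have law $\lambda_0$, the $B^i$ and $W$ are Brownian motions, and all of them are independent. We let $(\cF^N_t)$ be the augmented filtration that they generate. For $N=1,2$ we write the coordinates as $(W,e)$ and $(W,e,e')$. If $g$ is a function or a process on $\Omega^1$, we set $g^i=g(W,e^i)$.

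A \emph{control} is an $A$-valued progressive process on $\Omega^N$, and a \emph{profile} is a vector $\alpha=(\alpha^1,\dots,\alpha^N)$ of controls. Writing $\Exp$ for the stochastic exponential, we set
\[
\frac{\mathrm{d}\Pb^\alpha}{\mathrm{d}\Pb_0}=\Exp\Big(\sum_i\int_0^\cdot\alpha^i_t\cdot\mathrm{d}B^i_t\Big)_T,
\qquad B^{i,\alpha}=B^i-\int_0^\cdot\alpha^i_t\dd t .
\]
Under $\Pb^\alpha$, the processes $W,B^{1,\alpha},\dots,B^{N,\alpha}$ are independent Brownian motions. The $B^{i,\alpha}$ are also Brownian motions in the enlarged filtration $\cG_t=\sigma(W)\vee\cF_t^N$, since the $B^i$ are so under $\Pb_0$. The process $X^i=\xi^i+B^i+\sigma_0W$ solves \eqref{eq:intro} under $\Pb^\alpha$, so controls are closed-loop strategies with full memory.

Let $\mu^N=N^{-1}\sum_i\delta_{e^i}$. Player $i$ minimizes
\begin{equation}\label{eq:cost}
J^i(\alpha)=\E^\alpha\Big[\int_0^TL^i_t(\alpha^i_t)\dd t+\Phi^i+\big\langle k^i,f(W,\langle\mu^N,k\rangle)\big\rangle_{\cH}\Big],
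\end{equation}
where $k$ takes values in a separable Hilbert space $\cH$ and $\langle\mu^N,k\rangle=N^{-1}\sum_jk^j$. A profile $\alpha$ is an \emph{$\varepsilon$-Nash equilibrium} if $J^i(\alpha)\le J^i(\beta,\alpha^{-i})+\varepsilon$ for every $i$ and every control $\beta$. Exact equilibria are included.

\subsection{Assumptions and Notation}

We write $\Ent(P|Q)$ for relative entropy, $\|P-Q\|_{\TV}$ for the $L^1$ distance between densities, and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. We usually omit the argument $W$ and the subscript $\cH$. The following assumption is in force throughout.

\begin{assumption}[Structural assumptions]\label{ass}
\leavevmode
\begin{enumerate}[(i)]
\item (Convexity) $L_t(w,e,a)$ is bounded, progressive in $(t,w,e)$ and continuous in $a$, and $a\mapsto L_t(w,e,a)-\frac c2|a|^2$ is convex for some $c>0$. The minimizer
\[
\mathfrak a_t(p)=\operatorname{argmin}_{a\in A}\{L_t(a)+a\cdot p\},
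\]
which is $c^{-1}$-Lipschitz in $p\in\R^d$, is differentiable in $p$.
\item (Measurability) $\Phi:\Omega^1\to\R$ is bounded and Borel. The map $k:\Omega^1\to\cK$ is Borel, where $\cK\subset\cH$ is bounded, closed and convex.
\item (Monotonicity) $f:\Omega^0\times\cK\to\cH$ is bounded, Borel and uniformly Lipschitz in its second argument, and $\langle f(w,y)-f(w,y'),y-y'\rangle\ge0$ for all $y,y'\in\cK$.
\item (Differentiability) There are uniformly bounded linear operators $Df(w,y)$ on $\cH$, strongly Borel in $(w,y)$, such that for all $y,y'\in\cK$,
\[
s^{-1}\big(f(w,y+s(y'-y))-f(w,y)\big)\to Df(w,y)(y'-y)\quad\text{as }s\downarrow0 .
\]
\end{enumerate}
\end{assumption}

Condition (iii) is the Lasry--Lions condition for the coupling in \eqref{eq:cost}. Condition (i) holds, for example, for $L(a)=1-\sqrt{1-|a|^2}$ on the unit ball.

\begin{remark}[Games with absorption]
Let $O\subset\R^d$ be any open set, let $\tau^i$ be the exit time of $X^i$ from $O$, and put $\nu^N_t=N^{-1}\sum_j\delta_{X^j_t}\ind_{\{t<\tau^j\}}$. Consider the interaction cost
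\[
\int_0^{T\wedge\tau^i}F(X^i_t,\nu^N_t)\dd t+F(X^i_T,\nu^N_T)\ind_{\{T<\tau^i\}},\qquad F(x,\nu)=\big\langle k_0(x),f_0(\langle\nu,k_0\rangle)\big\rangle_{\cH_0},
\]
where $k_0$ is bounded and Borel, and $f_0$ satisfies (iii) and (iv) on the closed convex hull of $k_0(O)\cup\{0\}$. This fits Assumption \ref{ass} with $\cH=L^2(0,T;\cH_0)\oplus\cH_0$, with $k$ made up of the variables $k_0(X_t)\ind_{\{t<\tau\}}$, and with $f$ acting pointwise in time. If $\min L=0$, an absorbed player can stop paying for her control, so the control cost need not be stopped at $\tau^i$.

Examples include increasing $C^1$ functions of the surviving mass, and integral operators with a bounded, measurable, positive definite kernel whose reproducing kernel Hilbert space is separable. Taking $k_0(x)=\delta_x\in H^{-s}$ with $s>d/2$ gives the monotone couplings that are Lipschitz and differentiable from $H^{-s}$ to $H^s$. The state may also be any other non-anticipative functional of $(W,e)$, such as a diffusion that is reflected, or reinserted after absorption.
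\end{remark}

\subsection{The Mean Field Limit and its Linearization}

For a control $\beta$ on $\Omega^1$, let $\mu^\beta$ be the conditional law of $e$ given $W$ under $\Pb^\beta$, and set $m^\beta=\langle\mu^\beta,k\rangle$. For a bounded $W$-measurable $q$ with values in $\cH$, define
\[
J_q(\beta)=\E^\beta\Big[\int_0^TL_t(\beta_t)\dd t+\Phi+\langle k,q\rangle\Big].
\]
We call $\beta$ a \emph{mean field equilibrium} if it minimizes $J_q$ for $q=f(m^\beta)$. The minimization is governed by the backward equation
\begin{equation}\label{eq:bsde}
Y_t=\Phi+\langle k,q\rangle+\int_t^T\min_{a\in A}\{L_s(a)+a\cdot Z_s\}\dd s-\int_t^TZ_s\cdot\mathrm{d}B_s-\int_t^TZ^0_s\cdot\mathrm{d}W_s .
\end{equation}
Its driver is Lipschitz, so it has a unique square integrable solution under $\Pb_0$ \cite{PP}.

\begin{proposition}[Mean field equilibrium]\label{prop:mfe}
There is a unique mean field equilibrium $\ab$. It is given by $\ab_t=\mathfrak a_t(Z_t)$, where $Z$ comes from \eqref{eq:bsde} with $q=f(m^{\ab})$.
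\end{proposition}

From now on $Z$ denotes this process, and we set
\[
\mu=\mu^{\ab},\quad m=m^{\ab},\quad \tilde k=k-m,\quad D=Df(m),\quad S_t=-\nabla\mathfrak a_t(Z_t),\quad \bar B=B-\int_0^\cdot\ab_t\dd t .
\]
Since $-\mathfrak a_t$ is the gradient of a convex function, $S_t$ is symmetric with $0\le S_t\le c^{-1}I$. Let $\Pbar^N$ be the law of the profile $(\ab^1,\dots,\ab^N)$. Under it, the $e^i$ are i.i.d.\ with law $\mu$ given $W$. We write $\Eb$ for the corresponding expectation. A function $g$ on $\Omega^1$ is \emph{centred} if $\langle\mu,g\rangle=0$, and $L^2_0(\mu)$ is the centred subspace of $L^2(\mu)$ for a given value of $W$.

Let $\K$ be the Hilbert space of $\R^d$-valued progressive processes $u_t(W,e,e')$ on $\Omega^2$ that are centred in $e'$ and satisfy $\|u\|_\K^2=\Eb\int_0^T|u_t|^2\dd t<\infty$. For $u\in\K$, define
\[
v^u(W,e,e')=\int_0^Tu_t(W,e,e')\cdot\mathrm{d}\bar B_t,\qquad (\cR u)(W,e')=\int k(W,e)\,v^u(W,e,e')\,\mu(\mathrm{d}e).
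\]
Here $\bar B$ belongs to the first player $e$, and $S$ acts on $\K$ by multiplication with $S_t(W,e)$. The kernel $v^u$ is centred in both $e$ and $e'$, and $\Eb(v^u)^2=\|u\|_\K^2$. One should think of $u$ as the reaction of a player $e$ to a player $e'$, and of $\cR u$ as the resulting shift in the mean of $k$.

\begin{proposition}[Linear response]\label{prop:lin}
There is a unique $z\in\K$ such that
\begin{equation}\label{eq:lin}
\langle z,u\rangle_\K=\Eb\big\langle\cR u,\,D\big(\tilde k(W,e')-\cR Sz\big)\big\rangle\qquad\text{for all }u\in\K .
\end{equation}
Let $V=V(W)$ be the Hilbert--Schmidt operator on $L^2_0(\mu)$ with kernel $-v^{Sz}(W,e,e')$, acting by integration in $e'$. Then $I+V$ is almost surely invertible.
\end{proposition}

We define the Hilbert--Schmidt operators
\begin{equation}\label{eq:Lambda}
\Gamma=(I+V)^{-1}-I,\qquad\Lambda=\Gamma+\Gamma^*+\Gamma^*\Gamma,
\end{equation}
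and we identify $\Lambda$ with a jointly measurable version $\Lambda(W,e,e')$ of its kernel.

\subsection{The Law of the Nash Equilibria}

By an \emph{$o(1/N)$-Nash sequence} we mean a sequence $(\alpha^N)$ of $\varepsilon_N$-Nash equilibria of the $N$-player games with $N\varepsilon_N\to0$. No symmetry between the players is required.

\begin{theorem}[Asymptotic uniqueness]\label{thm:main}
If $(\alpha^N)$ and $(\tilde\alpha^N)$ are $o(1/N)$-Nash sequences, then
\[
\big\|\Pb^{\alpha^N}-\Pb^{\tilde\alpha^N}\big\|_{\TV}\to0 .
\]
Moreover, $\Ent(\Pb^{\alpha^N}|\Pbar^N)\to\frac12\E\|V\|_{\HS}^2$, and
\begin{equation}\label{eq:main}
\log\frac{\mathrm{d}\Pb^{\alpha^N}}{\mathrm{d}\Pbar^N}+\frac1{2N}\sum_{i\ne j}\Lambda(W,e^i,e^j)+\frac12\|\Gamma\|^2_{\HS}\to0\qquad\text{in $\Pbar^N$-probability.}
\end{equation}
\end{theorem}

Along the way we identify the fluctuations. Given $W$, let $\zeta$ be an isonormal Gaussian process on $L^2_0(\mu)$. For a function $g$ on $\Omega^1$, put $\tilde g=g-\langle\mu,g\rangle$ and $\eta^N(g)=\sqrt N\langle\mu^N-\mu,g\rangle$.

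\begin{theorem}[Central limit theorem]\label{thm:clt}
Let $(\alpha^N)$ be an $o(1/N)$-Nash sequence, and let $g_1,\dots,g_n$ be bounded Borel functions on $\Omega^1$. Under $\Pb^{\alpha^N}$,
\[
\big(W,\eta^N(g_1),\dots,\eta^N(g_n)\big)\Rightarrow\big(W,\zeta((I+V^*)\tilde g_1),\dots,\zeta((I+V^*)\tilde g_n)\big).
\]
\end{theorem}

For games with absorption, this applies in particular to the proportion of absorbed players. Our last result shows that the two theorems are never vacuous, and that their hypothesis on $\varepsilon_N$ is optimal.

\begin{theorem}[Existence and sharpness]\label{thm:sharp}
There exists an $o(1/N)$-Nash sequence $(\alpha^N)$. If $S$ does not vanish almost everywhere, then for every $\kappa>0$ there are profiles $\tilde\alpha^N$ which are $(\kappa/N)$-Nash equilibria for all large $N$ and satisfy
\[
\liminf_{N\to\infty}\big\|\Pb^{\alpha^N}-\Pb^{\tilde\alpha^N}\big\|_{\TV}>0 .
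\]
\end{theorem}

\subsection{Overview of the rest of the paper}

Section \ref{sec:limit} proves Propositions \ref{prop:mfe} and \ref{prop:lin} and computes the likelihood ratio of the limiting Gaussian field. Section \ref{sec:finite} introduces the reweighted empirical measure and derives the basic energy estimate. Section \ref{sec:second} constructs the corrected strategies and contains the second order estimate. The three theorems are proved in Section \ref{sec:proofs}.

\section{Properties of the Limit Objects}\label{sec:limit}

\subsection{The Mean Field Equilibrium -- Proof of Proposition \ref{prop:mfe}}

Fix a bounded $q$, let $(Y,Z,Z^0)$ solve \eqref{eq:bsde}, and set
\begin{equation}\label{eq:ell}
\ell_t(a)=L_t(a)+a\cdot Z_t-\min_{a'\in A}\{L_t(a')+a'\cdot Z_t\}\ \ge\ \frac c2\,|a-\mathfrak a_t(Z_t)|^2 .
\end{equation}
For every control $\beta$, equation \eqref{eq:bsde} gives
\begin{equation}\label{eq:verif}
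\int_0^TL_t(\beta_t)\dd t+\Phi+\langle k,q\rangle=Y_0+\int_0^T\ell_t(\beta_t)\dd t+\int_0^TZ_t\cdot(\mathrm{d}B_t-\beta_t\dd t)+\int_0^TZ^0_t\cdot\mathrm{d}W_t .
\end{equation}
The stochastic integrals have mean zero under $\Pb^\beta$, because $\mathrm{d}\Pb^\beta/\mathrm{d}\Pb_0$ has all moments. Hence $\beta(q)=\mathfrak a(Z)$ is the unique minimizer of $J_q$. Write $m(q)=m^{\beta(q)}$, and let $\beta=\beta(q)$ and $\beta'=\beta(q')$. Adding the inequalities
\[
J_q(\beta')-J_q(\beta)\ge\frac c2\,\E^{\beta'}\!\int_0^T|\beta_t-\beta'_t|^2\dd t=c\,\Ent(\Pb^{\beta'}|\Pb^\beta),\qquad J_{q'}(\beta)-J_{q'}(\beta')\ge0,
\]
and applying Pinsker's inequality conditionally on $W$, we find $c_1>0$ such that
\begin{equation}\label{eq:coco}
c_1\E|m(q)-m(q')|^2\le-\E\langle q-q',m(q)-m(q')\rangle .
\end{equation}

We now use the method of continuation \cite{HP}. For $s\in[0,1]$ and bounded $q_0$, consider the equation $y=m(sf(y)+q_0)$ in the complete metric space $L^2(\Omega^0;\cK)$. By \eqref{eq:coco} and the monotonicity of $f$, solutions $y,y'$ for $q_0,q_0'$ satisfy $c_1\|y-y'\|_2\le\|q_0-q_0'\|_2$. Suppose that the equation is solvable for a given $s$ and all bounded $q_0$, as it is for $s=0$. If $s'\operatorname{Lip}(f)<c_1$, the map sending $y$ to the solution with data $(s,q_0+s'f(y))$ is a contraction. So the equation is solvable for $s+s'$. After finitely many steps we obtain a unique solution of $y=m(f(y))$, which proves the proposition.\qed

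\medskip
From now on, $\ell$ denotes the function \eqref{eq:ell} for $q=f(m)$.

\subsection{The Linear Equation -- Proof of Proposition \ref{prop:lin}}

Given $W$, let $\cH_W$ be the closure of the linear space $\{\langle\mu,kg\rangle:g\text{ bounded and centred}\}$. For such $g$ and small $s>0$, the measure $(1+sg)\mu$ is a probability, so $m+s\langle\mu,kg\rangle\in\cK$. Assumption \ref{ass}(iii)--(iv) therefore gives
\begin{equation}\label{eq:Dmon}
\langle Dy,y\rangle\ge0\qquad\text{for all }y\in\cH_W .
\end{equation}
If $y\perp\cH_W$, then $\langle\tilde k,y\rangle=0$ $\mu$-a.e. By separability, $\tilde k\in\cH_W$ almost surely. Clearly $\cR u\in\cH_W$ as well.

The operator $\cR$ is bounded from $\K$ to $L^2(\Pbar^1;\cH)$. Thus \eqref{eq:lin} reads $z+\mathcal MSz=b$, where $b=\cR^*D\tilde k\in\K$ and $\mathcal M=\cR^*D\cR$. By \eqref{eq:Dmon}, $\langle\mathcal Mu,u\rangle_\K\ge0$. The Lax--Milgram theorem gives a unique $u\in\K$ with $u+S^{1/2}\mathcal MS^{1/2}u=S^{1/2}b$. Then $z=b-\mathcal MS^{1/2}u$ satisfies $S^{1/2}z=u$ and solves the equation. Conversely, any solution $z$ must have $S^{1/2}z=u$, so it is unique.

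We say that $\hat z\in\K$ is \emph{simple} if it is a finite sum
\begin{equation}\label{eq:simple}
\hat z_t(W,e,e')=\sum_ru_{r,t}(W,e)\,\varphi_r(W,e'),
\end{equation}
where, for some $s_r\in[0,T]$, the process $u_r$ is bounded, progressive and zero on $[0,s_r]$, and $\varphi_r$ is bounded, centred and $\cF^1_{s_r}$-measurable. Simple kernels are dense in $\K$. Indeed, such sums without the centring are dense among all square integrable progressive processes. Centring in $e'$ is the orthogonal projection onto $\K$, and it preserves the measurability of $\varphi_r$ because $\ab$ is progressive.

For simple $\hat z$, the operator with kernel $-v^{S\hat z}$ is
\begin{equation}\label{eq:Vhat}
\hat Vg=\sum_r\psi_r\langle\mu,\varphi_rg\rangle,\qquad\text{where }\psi_r=-\int_0^TS_tu_{r,t}\cdot\mathrm{d}\bar B_t .
\end{equation}
Given $W$, the variable $\psi_{r'}$ is a martingale increment after time $s_{r'}$. Hence $\langle\mu,\varphi_r\psi_{r'}\rangle=0$ whenever $s_r\le s_{r'}$, and $\hat V$ is nilpotent. Moreover,
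\begin{equation}\label{eq:Viso}
\E\|V\|_{\HS}^2=\|Sz\|_\K^2,\qquad\E\|\hat V-V\|_{\HS}^2=\|S(\hat z-z)\|_\K^2 .
\end{equation}
So $V$ is almost surely a Hilbert--Schmidt limit of nilpotent operators of finite rank. The Carleman--Fredholm determinant $\det_2(I+\cdot)$ is continuous in the Hilbert--Schmidt norm, and it is non-zero exactly when $I+\cdot$ is invertible \cite[Chapter 9]{Simon}. It equals one on nilpotent operators. Hence $\det_2(I+V)=1$, and $I+V$ is invertible.\qed

\subsection{The Limiting Likelihood Ratio}

Fix bounded Borel functions $(h_n)_{n\ge1}$ on $E$ whose span is dense in $L^2$ of every probability measure on $E$, such as the indicators of a countable generating algebra. On $\Omega^0\times\R^{\mathbb N}$, let
\[
\bar Q=\operatorname{Law}\big(W,(\zeta(\tilde h_n))_n\big),\qquad Q=\operatorname{Law}\big(W,(\zeta((I+V^*)\tilde h_n))_n\big).
\]
We write $I_2$ for the double Wiener integral with respect to $\zeta$, normalized so that $I_2(g\otimes g)=\zeta(g)^2-\langle\mu,g^2\rangle$.

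\begin{lemma}[Gaussian likelihood]\label{lem:gauss}
We have
\[
\frac{\mathrm{d}Q}{\mathrm{d}\bar Q}=p:=\exp\Big(-\frac12I_2(\Lambda)-\frac12\|\Gamma\|_{\HS}^2\Big),\qquad\Ent(Q|\bar Q)=\frac12\|Sz\|_\K^2 .
\]
The same holds with $z$ replaced by any simple kernel $\hat z$ and $V$ by $\hat V$.
\end{lemma}

\begin{proof}
We argue conditionally on $W$. Suppose first that $V$ is nilpotent and of finite rank, so that we may work in finite dimensions. Then $\det(I+V)=1$ and $\operatorname{tr}V=\operatorname{tr}\Gamma=0$. The density of $(I+V)\zeta$ with respect to the standard Gaussian law is $x\mapsto\exp(-\frac12\langle x,\Lambda x\rangle)$. This equals $p$, because $\operatorname{tr}\Lambda=\|\Gamma\|^2_{\HS}$. The relative entropy is $\frac12\E[|(I+V)\zeta|^2-|\zeta|^2]=\frac12\|V\|_{\HS}^2$.

In general, take nilpotent operators $V_n\to V$ of finite rank. As $I+V$ is invertible, the operators \eqref{eq:Lambda} converge in the Hilbert--Schmidt norm. So the densities converge in probability to $p$. They have bounded entropy, so they converge in $L^1$, and $p$ is the density of the limit law. Finally, a centred Gaussian law with covariance $I+R>0$ has relative entropy $-\frac12\log\det_2(I+R)$. This is continuous in the Hilbert--Schmidt operator $R$, so the formula $\frac12\|V\|_{\HS}^2$ passes to the limit. It remains to average over $W$ and use \eqref{eq:Viso}.
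\end{proof}

\section{Reweighting and the Energy Estimate}\label{sec:finite}

In this section and the next, $\alpha=\alpha^N$ is a profile for each $N$. Given a family $\beta=(\beta^1,\dots,\beta^N)$ of controls, let $\Pb^i_\beta$ be the law of the profile $(\beta^i,\alpha^{-i})$, in which only player $i$ deviates, and let $\E^i_\beta$ be the expectation under it. Its density with respect to $\Pb^\alpha$ is the terminal value of
\[
M^i[\beta]=\Exp\Big(\int_0^\cdot(\beta^i_t-\alpha^i_t)\cdot\mathrm{d}B^{i,\alpha}_t\Big).
\]
We omit the time index when it is $T$, and we abbreviate $\bar M^i=M^i[\ab]$. The \emph{energy} of $\beta$ is
\[
\En(\beta)=\sum_i\E^i_\beta\int_0^T|\beta^i_t-\ab^i_t|^2\dd t .
\]
In particular, $\En(\alpha)=2\Ent(\Pb^\alpha|\Pbar^N)$. We say that $(\alpha^N)$ has \emph{bounded energy} if $\sup_N\En(\alpha^N)<\infty$.

\begin{remark}[Notation]\label{rem:notation}
The letter $C$ denotes constants that depend only on the data. We write $O_*(1)$ for random variables that are bounded in $L^p(\Pb^\alpha)$ for every $p<\infty$, uniformly in $N$ and in the player index. We write $o_*(1)$ if they tend to zero in the same sense. By interpolation, a sequence that is $O_*(1)$ and tends to zero in probability is $o_*(1)$. As $A$ is bounded, the densities $M^i[\beta]$ and their inverses are $O_*(1)$, uniformly in $\beta$. So the notation keeps its meaning if a bounded number of players change their controls.
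\end{remark}

\subsection{Independence Properties of the Weights}

\begin{lemma}[Size of the weights]\label{lem:size}
Let $M=\Exp(\int_0^\cdot\theta_t\cdot\mathrm{d}B_t)$, where $B$ is a Brownian motion on some filtered probability space and $|\theta|\le\operatorname{diam}A$. Then
\[
\E(M_T-1)^2\le C\min\Big\{\E\int_0^T|\theta_t|^2\dd t,\ \E\Big[M_T\int_0^T|\theta_t|^2\dd t\Big]\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the exit time of $M$ from $(\frac12,2)$, capped at $T$. We have $\Pb(\tau<T)\le4\E(M_\tau-1)^2$ and $\E[(M_T-M_\tau)^2|\cF_\tau]\le C\ind_{\{\tau<T\}}$. Thus
\[
\E(M_T-1)^2\le C\E(M_\tau-1)^2=C\E\int_0^\tau M_t^2|\theta_t|^2\dd t .
\]
Now use $M_t^2\le\min\{4,2M_t\}$ for $t\le\tau$.
\end{proof}

By the Cauchy--Schwarz inequality, every bounded $g$ therefore satisfies
\begin{equation}\label{eq:CS}
\E^\alpha\Big|\frac1{\sqrt N}\sum_i(M^i[\beta]-1)g^i\Big|^2\le\|g\|_\infty^2\sum_i\E^\alpha(M^i[\beta]-1)^2\le C\|g\|_\infty^2\sum_i\E\int_0^T|\beta^i_t-\alpha^i_t|^2\dd t,
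\end{equation}
where the last expectation may be taken either under $\Pb^\alpha$ or under $\Pb^i_\beta$.

\begin{lemma}[Exact decorrelation]\label{lem:dec}
Let $I\subset\{1,\dots,N\}$. Under the measure $\prod_{i\in I}\bar M^i\cdot\Pb^\alpha$, the vector $(W,(e^i)_{i\in I})$ has law $\Pbar^{|I|}$.
\end{lemma}

\begin{proof}
The density of this measure with respect to $\Pb_0$ is
\[
\prod_{i\in I}\Exp\Big(\int_0^\cdot\ab^i_t\cdot\mathrm{d}B^i_t\Big)_T\ \prod_{j\notin I}\Exp\Big(\int_0^\cdot\alpha^j_t\cdot\mathrm{d}B^j_t\Big)_T .
\]
The first product is the density of $\Pbar^{|I|}$. The second has conditional mean one given $(W,(e^i)_{i\in I})$, because the $B^j$ with $j\notin I$ remain Brownian motions under $\Pb_0$ when these variables are added to the initial $\sigma$-field.
\end{proof}

In particular, if $g$ has all moments under $\Pbar^1$, then $g^i=O_*(1)$.

\subsection{The Reweighted Fluctuation Field}

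For a bounded centred $g$ with values in $\R$ or $\cH$, put $g_t=\Eb[g\,|\,\sigma(W)\vee\cF^1_t]$ and
\[
\zeta^N_t(g)=\frac1{\sqrt N}\sum_j\bar M^j_tg^j_t,\qquad\zeta^N(g)=\zeta^N_T(g).
\]

\begin{lemma}[Limit theorems after reweighting]\label{lem:zeta}
For any sequence of profiles, $\zeta^N_t(g)=O_*(1)$. If $(\alpha^N)$ has bounded energy, then the following hold as well.
\begin{enumerate}[(i)]
\item For $n\in\{0,1,2\}$ and every $G$ with all moments under $\Pbar^1$,
\[
N^{-1}\sum_j(\bar M^j)^nG^j=\langle\mu,G\rangle+o_*(1).
\]
\item If $g$ is $\cF^1_s$-measurable, then $\zeta^N_s(g)$ is $\cF^N_s$-measurable and $\zeta^N(g)-\zeta_s^N(g)=o_*(1)$.
\item For real $g_1,\dots,g_n$, we have $(W,\zeta^N(g_1),\dots,\zeta^N(g_n))\Rightarrow(W,\zeta(g_1),\dots,\zeta(g_n))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By martingale representation in the filtration $\sigma(W)\vee\cF_t^1$, we have $\mathrm{d}g_t=\dot g_t\cdot\mathrm{d}\bar B_t$ for some process $\dot g$. It\^o's formula shows that $U^j_t=\bar M^j_tg^j_t$ satisfies
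\[
\mathrm{d}U^j_t=\bar M^j_t\big(\dot g^j_t+g^j_t(\ab^j_t-\alpha^j_t)\big)\cdot\mathrm{d}B^{j,\alpha}_t .
\]
So the $U^j$ are orthogonal continuous $(\cG_t)$-martingales with $\sup_t|U_t^j|=O_*(1)$. Given $W$, their initial values are i.i.d., bounded and centred. The Burkholder--Davis--Gundy inequality gives the first claim.

Now assume bounded energy. By Lemma \ref{lem:size},
\begin{equation}\label{eq:weights}
\sum_j\E^\alpha(\bar M^j-1)^2\le C\En(\alpha)=O(1).
\end{equation}
For (i) with $n=1$, the variables $\bar M^j\tilde G^j$ are $O_*(1)$ and orthogonal by Lemma \ref{lem:dec}, so their average tends to zero in $L^2$. By \eqref{eq:weights}, the average of the $\bar M^j$ tends to one, and the exponent $n$ does not affect the limit. For (ii), the difference is $N^{-1/2}\sum_jg^j(\bar M^j_T-\bar M^j_s)$. The terms are orthogonal, so its second moment is $O(1/N)$ by \eqref{eq:weights}.

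For (iii), it suffices by linearity to treat one function $g$. The martingale $X_t=\zeta^N_t(g)-\zeta^N_0(g)$ has quadratic variation
\[
[X]_T=\frac1N\sum_j\Big((U^j_T)^2-(U^j_0)^2-2\int_0^TU^j_t\dd U^j_t\Big).
\]
By (i) and orthogonality, this converges in probability to $\sigma^2(W)=\langle\mu,g^2\rangle-\langle\mu,g_0^2\rangle$. For real $a$, stop the martingale $\exp(\mathrm{i}aX_t+\frac12a^2[X]_t)$ when $[X]$ reaches $\|g\|_\infty^2+1$. It is then bounded, and we get $\E^\alpha[e^{\mathrm{i}aX_T}|\cG_0]\to e^{-a^2\sigma^2(W)/2}$ in probability. The variable $\zeta^N_0(g)$ is $\cG_0$-measurable. Given $W$, it satisfies the classical central limit theorem with variance $\langle\mu,g_0^2\rangle$. This proves (iii).
\end{proof}

\subsection{The Sum of the Nash Inequalities}

Define
\[
\eta[\beta]=\frac1{\sqrt N}\sum_iM^i[\beta]\,\tilde k^i,\qquad
q^N=\sqrt N\Big(f\big(m+N^{-1/2}\eta[\alpha]\big)-f(m)\Big).
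\]
Thus $\eta[\alpha]=\sqrt N(\langle\mu^N,k\rangle-m)$ and $\eta[\ab]=\zeta^N(\tilde k)$. By Assumption \ref{ass}(iii),
\begin{equation}\label{eq:q}
|q^N|\le C|\eta[\alpha]|,\qquad\langle q^N,\eta[\alpha]\rangle\ge0 .
\end{equation}
We also put $\mathcal L(\beta)=\sum_i\E^i_\beta\int_0^T\ell^i_t(\beta^i_t)\dd t$, so that $\mathcal L(\beta)\ge\frac c2\En(\beta)$ by \eqref{eq:ell}.

\begin{proposition}[Energy estimate]\label{prop:energy}
For every family $\beta$,
\begin{equation}\label{eq:sum}
\sum_i\big(J^i(\beta^i,\alpha^{-i})-J^i(\alpha)\big)=\mathcal L(\beta)-\mathcal L(\alpha)+\E^\alpha\langle q^N,\eta[\beta]-\eta[\alpha]\rangle+r(\beta),
\end{equation}
where
\begin{equation}\label{eq:r}
|r(\beta)|^2\le C\,\E^\alpha|\eta[\alpha]|^2\cdot\frac1N\sum_i\E^\alpha(M^i[\beta]-1)^2 .
\end{equation}
If $\alpha$ is an $\varepsilon$-Nash equilibrium, then $\En(\alpha)\le C(1+N\varepsilon)$.
\end{proposition}

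\begin{proof}
The pathwise identity \eqref{eq:verif} holds for player $i$ and every control on $\Omega^N$. Hence
\[
J^i(\beta^i,\alpha^{-i})=\E Y_0+\E^i_\beta\int_0^T\ell^i_t(\beta^i_t)\dd t+\frac1{\sqrt N}\E^\alpha\big[M^i[\beta]\langle k^i,q^N\rangle\big].
\]
Summing over $i$ and writing $k=\tilde k+m$ gives \eqref{eq:sum} with
\[
r(\beta)=\E^\alpha\Big[\langle m,q^N\rangle\frac1{\sqrt N}\sum_i(M^i[\beta]-1)\Big].
\]
The variables $M^i[\beta]-1$ are orthogonal, since they are integrals against different Brownian motions. This gives \eqref{eq:r}.

By Lemma \ref{lem:zeta} and \eqref{eq:CS} with $\beta=\ab$, every profile satisfies
\begin{equation}\label{eq:etabound}
\E^\alpha|\eta[\ab]|^2\le C,\qquad\E^\alpha|\eta[\alpha]|^2\le C(1+\En(\alpha)).
\end{equation}
If $\alpha$ is an $\varepsilon$-Nash equilibrium, the left side of \eqref{eq:sum} is at least $-N\varepsilon$. Take $\beta=\ab$, for which $\mathcal L(\ab)=0$. By \eqref{eq:q}, \eqref{eq:r} and \eqref{eq:etabound},
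\[
\frac c2\En(\alpha)\le N\varepsilon+\E^\alpha\langle q^N,\eta[\ab]\rangle+r(\ab)\le N\varepsilon+C(1+\En(\alpha))^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}[Linearization of the coupling]\label{lem:delta}
If $(\alpha^N)$ has bounded energy, then $q^N-D\eta[\alpha]\to0$ in probability.
\end{lemma}

\begin{proof}
We first show that $\eta[\alpha]$ is tight in $\cH$. Let $\Pi_n$ be the projection onto the orthogonal complement of the first $n$ vectors of an orthonormal basis. Then $\epsilon_n=(\Eb|\Pi_n\tilde k|^4)^{1/2}\to0$. By Lemma \ref{lem:dec} and H\"older's inequality, $\E^\alpha|\Pi_n\eta[\ab]|^2\le C\epsilon_n$. Moreover,
\[
|\Pi_n(\eta[\alpha]-\eta[\ab])|^2\le\Big(\frac1N\sum_i|\Pi_n\tilde k^i|^2\Big)\Big(\sum_i(\bar M^i-1)^2\Big).
\]
The first factor has mean at most $C\epsilon_n$, and the second has bounded mean by \eqref{eq:weights}. So $\Pi_n\eta[\alpha]\to0$ in probability as $n\to\infty$, uniformly in $N$. Together with \eqref{eq:etabound}, this gives tightness.

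Now fix $W$, and suppose that $y_N\to y$ with $m+N^{-1/2}y_N\in\cK$. Then $y$ lies in the closure of the cone $\R_+(\cK-m)$. For $y'$ in this cone, Assumption \ref{ass}(iii)--(iv) gives
\[
\limsup_N\big|\sqrt N\big(f(m+N^{-1/2}y_N)-f(m)\big)-Dy_N\big|\le C|y-y'| .
\]
Letting $y'\to y$, we see that the difference tends to zero. Hence it does so uniformly over admissible $y_N$ in any compact set. As the law of $W$ does not depend on $N$, the lemma follows from tightness.
\end{proof}

\section{The Second Order Estimate}\label{sec:second}

Throughout this section, $(\alpha^N)$ has bounded energy, and $\hat z$ is a simple kernel \eqref{eq:simple} with
\[
\delta:=\|\hat z-z\|_\K\le1 .
\]
The terms $o(1)$, $O(\cdot)$, $o_*(1)$ and $O_*(1)$ may depend on $\hat z$ and on the energy bound, but never on the family $\beta$. The constants $C$ depend on none of these.

\subsection{The Corrected Strategies}

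With $\zeta_r=\zeta^N_{s_r}(\varphi_r)$, define
\begin{equation}\label{eq:gamma}
\hat z^i_t=\sum_ru^i_{r,t}\,\zeta_r,\qquad\gamma^i_t=\mathfrak a^i_t\big(Z^i_t+N^{-1/2}\hat z^i_t\big).
\end{equation}
Each $\gamma^i$ is a control, because $\zeta_r$ is $\cF^N_{s_r}$-measurable and $u_r$ vanishes up to time $s_r$. We have $\sup_t|\hat z_t^i|=O_*(1)$ and $|\gamma^i-\ab^i|\le c^{-1}N^{-1/2}|\hat z^i|$. We also need the bounded centred $\cH_W$-valued function
\[
\hat k=\tilde k-\cR S\hat z=\tilde k+\sum_r\varphi_r\langle\mu,\tilde k\psi_r\rangle ,
\]
with $\psi_r$ as in \eqref{eq:Vhat}.

\begin{lemma}[Response of the population]\label{lem:resp}
For every bounded centred real $g$,
\begin{equation}\label{eq:resp}
\frac1{\sqrt N}\sum_iM^i[\gamma]g^i=\zeta^N\big((I+\hat V^*)g\big)+o_*(1),\qquad\eta[\gamma]=\zeta^N(\hat k)+o_*(1).
\end{equation}
Moreover, $N^{-1}\sum_i\E^\alpha(M^i[\gamma]-1)^2\to0$, and both $\En(\gamma)$ and $\sum_i\E^\alpha\int_0^T|\gamma^i_t-\ab^i_t|^2\dd t$ converge to $\|S\hat z\|_\K^2$.
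\end{lemma}

\begin{proof}
Put $\theta^i=\sqrt N(\gamma^i-\ab^i)$ and
\[
\omega_t(s)=\sup_{0<|p|\le s}|p|^{-1}\big|\mathfrak a_t(Z_t+p)-\mathfrak a_t(Z_t)+S_tp\big| .
\]
This function on $[0,T]\times\Omega^1$ is bounded by $2/c$ and tends to zero as $s\downarrow0$. We have $|\theta^i_t+S^i_t\hat z^i_t|\le|\hat z^i_t|\,\omega^i_t(N^{-1/2}|\hat z^i_t|)$. Under $\Pb^i_{\ab}$, the pair $(W,e^i)$ has the fixed law $\Pbar^1$. Dominated convergence therefore gives
\begin{equation}\label{eq:theta}
\int_0^T|\theta^i_t+S^i_t\hat z^i_t|^2\dd t=o_*(1).
\end{equation}

Write $M^i[\gamma]=\bar M^iG^i$, where $G^i=\Exp(N^{-1/2}\int_0^\cdot\theta^i_t\cdot\mathrm{d}\bar B^i_t)$. The process $\bar B^i$ is a Brownian motion under $\Pb^i_{\ab}$, and $\sqrt N(G^i_t-1)=\int_0^tG^i_s\theta^i_s\cdot\mathrm{d}\bar B^i_s$. By the Burkholder--Davis--Gundy inequality, we first get $\sup_t|G^i_t-1|=o_*(1)$. Using \eqref{eq:theta}, we then get
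\[
\sqrt N(G^i_T-1)=\sum_r\zeta_r\psi^i_r+o_*(1).
\]
So, for $g$ with values in $\R$ or $\cH$, Lemma \ref{lem:zeta}(i) gives
\[
\frac1{\sqrt N}\sum_iM^i[\gamma]g^i-\zeta^N(g)=\sum_r\zeta_r\,\frac1N\sum_i\bar M^ig^i\psi^i_r+o_*(1)=\sum_r\zeta_r\langle\mu,g\psi_r\rangle+o_*(1).
\]
By Lemma \ref{lem:zeta}(ii), we may replace $\zeta_r$ by $\zeta^N(\varphi_r)$. This proves \eqref{eq:resp}.

The claim about the weights follows from $G^i_T=1+o_*(1)$ and \eqref{eq:weights}. Finally, by \eqref{eq:theta} and Lemma \ref{lem:zeta}(i), with or without the weights $M^i[\gamma]$ the average $N^{-1}\sum_i\int_0^T|\theta^i_t|^2\dd t$ equals
\[
\sum_{r,r'}\zeta_r\zeta_{r'}\Big\langle\mu,\int_0^TS_tu_{r,t}\cdot S_tu_{r',t}\dd t\Big\rangle+o_*(1).
\]
By Lemmas \ref{lem:dec} and \ref{lem:zeta}(i)--(ii), $\E^\alpha[\zeta_r\zeta_{r'}|W]\to\langle\mu,\varphi_r\varphi_{r'}\rangle$ in $L^1$. So the expectation converges to $\|S\hat z\|^2_\K$.
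\end{proof}

\subsection{Coercivity of the Linearized Cost}

We replace $q^N$ in \eqref{eq:sum} by its expected linear approximation, and we measure the distance to $\gamma$:
\[
\mathcal J(\beta)=\mathcal L(\beta)+\E^\alpha\big\langle D\zeta^N(\hat k),\eta[\beta]\big\rangle,\qquad\Delta(\beta)=\sum_i\E^i_\beta\int_0^T|\beta^i_t-\gamma^i_t|^2\dd t .
\]

\begin{proposition}[Coercivity]\label{prop:coercive}
Uniformly over all families $\beta$ of controls,
\[
\mathcal J(\beta)-\mathcal J(\gamma)\ge\frac c4\Delta(\beta)-C\delta-o(1).
\]
\end{proposition}

\begin{proof}
Set
\[
\hat\ell^i_t(a)=\ell^i_t(a)+N^{-1/2}\hat z^i_t\cdot(a-\ab^i_t),\qquad
X^i=\langle\tilde k^i,D\zeta^N(\hat k)\rangle-\int_0^T\hat z^i_t\cdot\mathrm{d}\bar B^i_t .
\]
Under $\Pb^i_\beta$, the process $\bar B^i$ has drift $\beta^i-\ab^i$. Hence
\begin{equation}\label{eq:Jsplit}
\mathcal J(\beta)=\sum_i\E^i_\beta\int_0^T\hat\ell^i_t(\beta^i_t)\dd t+\frac1{\sqrt N}\sum_i\E^i_\beta X^i .
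\end{equation}
We show in four steps that the first sum is coercive and that the second hardly depends on $\beta$.

\step{Step 1.} Apply Lemma \ref{lem:size} under $\Pb^i_\gamma$ to the density $\mathrm{d}\Pb^i_\beta/\mathrm{d}\Pb^i_\gamma$. For any variables $U^i=O_*(1)$, the Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:swap}
\frac1N\sum_i|\E^i_\beta U^i-\E^i_\gamma U^i|=O(N^{-1/2})\,\Delta(\beta)^{1/2}.
\end{equation}
The function $\hat\ell^i_t$ is strongly convex and is minimized at $\gamma^i_t$. Thus
\[
\hat\ell^i_t(a)\ge\hat\ell^i_t(\gamma^i_t)+\frac c2|a-\gamma^i_t|^2,\qquad-\frac{|\hat z^i_t|^2}{cN}\le\hat\ell^i_t(\gamma^i_t)\le\hat\ell^i_t(\ab^i_t)=0 .
\]
Using \eqref{eq:swap} with $U^i=N\int_0^T\hat\ell^i_t(\gamma^i_t)\dd t$, we obtain
\begin{equation}\label{eq:step1}
\sum_i\E^i_\beta\int_0^T\hat\ell^i_t(\beta^i_t)\dd t-\sum_i\E^i_\gamma\int_0^T\hat\ell^i_t(\gamma^i_t)\dd t\ge\frac c2\Delta(\beta)-o(1)\Delta(\beta)^{1/2}.
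\end{equation}
Next, \eqref{eq:swap} with $U^i=N\int_0^T|\gamma^i_t-\ab^i_t|^2\dd t$ gives $\En(\beta)\le2\Delta(\beta)+2\En(\gamma)+o(1)\Delta(\beta)^{1/2}$. By Lemma \ref{lem:resp} and $\delta\le1$, it follows for large $N$ that
\begin{equation}\label{eq:EnDelta}
\En(\beta)+\En(\gamma)\le C(1+\Delta(\beta)).
\end{equation}

\step{Step 2.} On $\Omega^2$, consider the kernel
\[
x(W,e,e')=\big\langle\tilde k(W,e),D\hat k(W,e')\big\rangle-\sum_r\varphi_r(W,e')\int_0^Tu_{r,t}(W,e)\cdot\mathrm{d}\bar B_t .
\]
The sum equals $v^{\hat z}$. The kernel $x$ is centred in $e'$ and has all moments. By martingale representation under $\Pbar^2$,
\[
x=\int_0^Ty_t\cdot\mathrm{d}\bar B_t+x^\perp,\qquad x^\perp=x_0(\xi,\xi')+\int_0^Ty'_t\cdot\mathrm{d}\bar B'_t+\int_0^Ty^0_t\cdot\mathrm{d}W_t,
\]
with progressive integrands. All these terms have all moments, by the Burkholder--Davis--Gundy inequality.

Since $x$ is centred in $e'$, the process $y$ is orthogonal to every progressive process that depends only on $(W,e)$. Hence $y\in\K$. For $u\in\K$, equation \eqref{eq:lin} gives
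\[
\langle y,u\rangle_\K=\Eb[x\,v^u]=\Eb\langle\cR u,D\hat k\rangle-\langle\hat z,u\rangle_\K=\Eb\big\langle\cR u,D\cR S(z-\hat z)\big\rangle+\langle z-\hat z,u\rangle_\K .
\]
Therefore
\begin{equation}\label{eq:ysmall}
\Eb(v^y)^2=\|y\|_\K^2\le C\delta^2 .
\end{equation}

\step{Step 3.} By Lemma \ref{lem:zeta}(ii), we have $X^i=N^{-1/2}\sum_j\bar M^jx(W,e^i,e^j)+o_*(1)$. The term $j=i$ is also $o_*(1)$, by the explicit formula for $x$. Thus
\[
X^i=\frac1{\sqrt N}\sum_{j\ne i}\bar M^jx^\perp(W,e^i,e^j)+\hat X^i+o_*(1),\qquad\hat X^i=\frac1{\sqrt N}\sum_{j\ne i}\bar M^jv^y(W,e^i,e^j).
\]
The measure $\bar M^j\cdot\Pb^i_\beta$ is the law of the profile obtained from $\alpha$ by letting player $i$ use $\beta^i$ and player $j$ use $\ab^j$. Under it, $W$ and $\bar B^j$ are Brownian motions. Hence
\[
\E^i_\beta\big[\bar M^jx^\perp(W,e^i,e^j)\big]=\Eb\,x_0,
\]
which does not depend on $\beta$.

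To estimate $\hat X^i$, we expand its square under $\Pb^i_{\ab}$. The cross terms vanish by Lemma \ref{lem:dec} for three players, because $v^y$ is centred in $e'$. In the diagonal terms we write $(\bar M^j)^2=\bar M^j+\bar M^j(\bar M^j-1)$. Lemma \ref{lem:dec} for two players, \eqref{eq:weights} and \eqref{eq:ysmall} give, uniformly in $i$,
\[
\E^i_{\ab}(\hat X^i)^2=\frac1N\sum_{j\ne i}\E^\alpha\big[\bar M^i(\bar M^j)^2v^y(W,e^i,e^j)^2\big]\le C\delta^2+o(1).
\]

\step{Step 4.} We apply Lemma \ref{lem:size} under $\Pb^i_{\ab}$ to the density $\mathrm{d}\Pb^i_\beta/\mathrm{d}\Pb^i_{\ab}$. By Step 3 and the Cauchy--Schwarz inequality,
\[
\frac1{\sqrt N}\sum_i|\E^i_\beta X^i-\E^i_{\ab}X^i|\le(C\delta+o(1))\,\En(\beta)^{1/2}.
\]
The same holds with $\gamma$ in place of $\beta$. Combining this with \eqref{eq:Jsplit}, \eqref{eq:step1} and \eqref{eq:EnDelta}, we arrive at
\[
\mathcal J(\beta)-\mathcal J(\gamma)\ge\frac c2\Delta(\beta)-(C\delta+o(1))\big(1+\Delta(\beta)^{1/2}\big).
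\]
Young's inequality completes the proof.
\end{proof}

\subsection{Every Equilibrium is Close to the Corrected Strategies}

\begin{proposition}[Second order estimate]\label{prop:close}
If $(\alpha^N)$ is an $o(1/N)$-Nash sequence, then
\[
\limsup_{N\to\infty}\sum_i\E^\alpha\int_0^T|\alpha^i_t-\gamma^i_t|^2\dd t\le C\delta .
\]
\end{proposition}

\begin{proof}
The sequence has bounded energy by Proposition \ref{prop:energy}, and the sum in the statement is $\Delta(\alpha)$. Write $\eta=\eta[\alpha]$ and $\hat\eta=\zeta^N(\hat k)$. Take $\beta=\gamma$ in \eqref{eq:sum}, and use the Nash property. We have $r(\gamma)\to0$ and $\eta[\gamma]=\hat\eta+o_*(1)$ by Lemma \ref{lem:resp}, while $\eta$ and $q^N$ are bounded in $L^2$. Hence
\begin{equation}\label{eq:final}
\mathcal J(\alpha)-\mathcal J(\gamma)+\E^\alpha\Psi\le o(1),\qquad\text{where }\Psi=\langle q^N-D\hat\eta,\eta-\hat\eta\rangle .
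\end{equation}

We bound $\Psi$ from below in two ways. First, \eqref{eq:q} gives $\Psi\ge-C|\eta||\hat\eta|-C|\hat\eta|^2$. Since $\hat\eta=O_*(1)$, the negative part $\Psi^-$ is bounded in $L^{4/3}$. Second, $\eta-\hat\eta\in\cH_W$, so \eqref{eq:Dmon} gives $\Psi\ge-|q^N-D\eta|\,|\eta-\hat\eta|$. By Lemma \ref{lem:delta}, $\Psi^-\to0$ in probability. Together, these two bounds show that $\E^\alpha\Psi^-\to0$. So \eqref{eq:final} yields $\mathcal J(\alpha)-\mathcal J(\gamma)\le o(1)$, and we conclude by Proposition \ref{prop:coercive} with $\beta=\alpha$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Gaussian Fluctuations -- Proof of Theorem \ref{thm:clt}}

By linearity, it suffices to consider one bounded centred $g$. Fix a simple $\hat z$ with $\delta=\|\hat z-z\|_\K\le1$. By \eqref{eq:CS} and Proposition \ref{prop:close},
\[
\limsup_N\E^\alpha\Big|\eta^N(g)-\frac1{\sqrt N}\sum_iM^i[\gamma]g^i\Big|^2\le C\|g\|^2_\infty\,\delta .
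\]
By Lemmas \ref{lem:resp} and \ref{lem:zeta}(iii), the weighted sum converges in law, jointly with $W$, to $\zeta((I+\hat V^*)g)$. By \eqref{eq:Viso}, this variable tends to $\zeta((I+V^*)g)$ in $L^2$ as $\delta\to0$. The theorem follows.\qed

\subsection{Asymptotic Uniqueness -- Proof of Theorem \ref{thm:main}}

\step{Step 1.} By Proposition \ref{prop:close}, Lemma \ref{lem:resp} and the triangle inequality,
\[
\limsup_N\big|\En(\alpha^N)^{1/2}-\|S\hat z\|_\K\big|\le C\delta^{1/2}.
\]
Letting $\delta\to0$ and using \eqref{eq:Viso} and Lemma \ref{lem:gauss}, we obtain
\begin{equation}\label{eq:entlim}
\Ent(\Pb^{\alpha^N}|\Pbar^N)\to\frac12\|Sz\|^2_\K=\frac12\E\|V\|_{\HS}^2=\Ent(Q|\bar Q).
\end{equation}

\step{Step 2.} Let $\Theta^N=(W,(\eta^N(h_n))_n)$. It converges in law to $Q$ under $\Pb^{\alpha^N}$, by Theorem \ref{thm:clt}, and to $\bar Q$ under $\Pbar^N$. Fix $\epsilon>0$. The Donsker--Varadhan formula \cite[Lemma 1.4.3]{DE} states that, on a Polish space,
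\[
\Ent(Q|\bar Q)=\sup_\phi\Big\{\int\phi\dd Q-\log\int e^\phi\dd\bar Q\Big\},
\]
with the supremum over bounded continuous $\phi$. So we can choose such a $\phi$ with $\int e^\phi\dd\bar Q=1$ and
\[
\Ent(Q|e^\phi\bar Q)=\Ent(Q|\bar Q)-\int\phi\dd Q<\frac{\epsilon^2}2 .
\]
This choice does not involve the equilibria. Let $c_N=\Eb e^{\phi(\Theta^N)}$, which tends to one, and put $\Pb^N_\phi=c_N^{-1}e^{\phi(\Theta^N)}\Pbar^N$. By \eqref{eq:entlim},
\[
\Ent(\Pb^{\alpha^N}|\Pb^N_\phi)=\Ent(\Pb^{\alpha^N}|\Pbar^N)-\E^{\alpha^N}\phi(\Theta^N)+\log c_N\to\Ent(Q|e^\phi\bar Q).
\]
Pinsker's inequality now gives
\begin{equation}\label{eq:pinsker}
\limsup_N\|\Pb^{\alpha^N}-\Pb^N_\phi\|_{\TV}\le\epsilon,\qquad\int|p-e^\phi|\dd\bar Q\le\epsilon .
\end{equation}
The same bound holds for $\tilde\alpha^N$ with the same $\phi$. As $\epsilon$ is arbitrary, $\|\Pb^{\alpha^N}-\Pb^{\tilde\alpha^N}\|_{\TV}\to0$.

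\step{Step 3.} We use the limit theorem for degenerate $U$-statistics \cite{DM}. It states that, for an i.i.d.\ sample $(e^i)$ and a symmetric square integrable kernel $\Lambda$ that is centred in each variable, $N^{-1}\sum_{i\ne j}\Lambda(e^i,e^j)$ converges in law to $I_2(\Lambda)$, jointly with the convergence of the normalized centred sums to $\zeta$. Apply it under $\Pbar^N$, conditionally on $W$, and set
\[
p^N=\exp\Big(-\frac1{2N}\sum_{i\ne j}\Lambda(W,e^i,e^j)-\frac12\|\Gamma\|^2_{\HS}\Big).
\]
Then $(e^{\phi(\Theta^N)},p^N)$ converges in law to $(e^\phi,p)$ under $\bar Q$. By \eqref{eq:pinsker},
\[
\limsup_N\Eb\Big[1\wedge\Big|\frac{\mathrm{d}\Pb^{\alpha^N}}{\mathrm{d}\Pbar^N}-p^N\Big|\Big]\le2\epsilon .
\]
So the difference tends to zero in probability. Since $p^N$ converges in law to the strictly positive variable $p$, we may take logarithms. This proves \eqref{eq:main}.\qed

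\subsection{Existence and Sharpness -- Proof of Theorem \ref{thm:sharp}}

\step{Step 1.} Fix a simple $\hat z$ with $\delta=\|\hat z-z\|_\K\le1$. We construct a profile $\alpha$ that coincides with its own corrected profile $\gamma$ from \eqref{eq:gamma}. The weight
\[
\bar M^j_s=\Exp\Big(\int_0^\cdot\ab^j_t\cdot\mathrm{d}B^j_t\Big)_s\Big/\Exp\Big(\int_0^\cdot\alpha^j_t\cdot\mathrm{d}B^j_t\Big)_s
\]
depends only on $\alpha^j$ up to time $s$. Hence $\zeta_r$ depends only on $\alpha$ up to time $s_r$, while it enters $\gamma$ only after time $s_r$. The equation $\alpha=\gamma$ can therefore be solved recursively on the finitely many intervals cut out by the $s_r$. The resulting profile is symmetric in the players. It has bounded energy, because the first claim of Lemma \ref{lem:zeta} holds for arbitrary profiles. So the results of Section \ref{sec:second} apply.

\step{Step 2.} For this profile, $M^i[\gamma]=1$. By Lemma \ref{lem:resp}, $\eta[\alpha]=\zeta^N(\hat k)+o_*(1)$, and in particular $q^N=O_*(1)$. Lemma \ref{lem:delta} then gives $q^N-D\zeta^N(\hat k)=o_*(1)$. For any family $\beta$, the bounds \eqref{eq:CS} and \eqref{eq:r} give
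\[
\E^\alpha|\eta[\beta]-\eta[\alpha]|^2\le C\Delta(\beta),\qquad|r(\beta)|\le o(1)\Delta(\beta)^{1/2}.
\]
By \eqref{eq:sum} and Proposition \ref{prop:coercive}, uniformly in $\beta$,
\[
\sum_i\big(J^i(\beta^i,\alpha^{-i})-J^i(\alpha)\big)\ge\mathcal J(\beta)-\mathcal J(\gamma)-o(1)\Delta(\beta)^{1/2}\ge-C\delta-o(1).
\]
The controls $\beta^i$ can be optimized separately, and by symmetry all players have the same maximal gain. So $\alpha$ is an $\varepsilon_N$-Nash equilibrium with
\begin{equation}\label{eq:eps}
\limsup_NN\varepsilon_N\le C\delta .
\end{equation}
Simple kernels are dense in $\K$. Letting $\delta\to0$ sufficiently slowly with $N$, we obtain an $o(1/N)$-Nash sequence.

\step{Step 3.} Suppose that $S$ does not vanish almost everywhere, and fix $\kappa>0$. Then $Su\ne0$ for some $u\in\K$, so the function $s\mapsto\|S(z+su)\|_\K^2$ is a non-constant polynomial. Hence there is a simple $\hat z$ with $\delta\le1$, $C\delta<\kappa$ and $\|S\hat z\|_\K\ne\|Sz\|_\K$. Let $\tilde\alpha^N$ be the profiles from Step 1 for this $\hat z$. By \eqref{eq:eps}, they are $(\kappa/N)$-Nash equilibria for large $N$.

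By Lemmas \ref{lem:resp} and \ref{lem:zeta}(iii), the law of $\Theta^N$ under $\Pb^{\tilde\alpha^N}$ converges to the measure $\hat Q$ obtained from $Q$ by replacing $V$ with $\hat V$. By Lemma \ref{lem:gauss}, $\Ent(\hat Q|\bar Q)\ne\Ent(Q|\bar Q)$, so $\hat Q\ne Q$. Total variation is lower semicontinuous under weak convergence. For every $o(1/N)$-Nash sequence $(\alpha^N)$, Theorem \ref{thm:clt} therefore gives
\[
\liminf_N\|\Pb^{\alpha^N}-\Pb^{\tilde\alpha^N}\|_{\TV}\ge\|Q-\hat Q\|_{\TV}>0 .
\]
This completes the proof.\qed

\end{document}
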